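\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[text={15cm,24.5cm}]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\V{\bigvee}
\newcommand\st{\mid}
\newcommand\opens{\mathcal O}
\newcommand\cov{\widehat}
\newcommand\sat{\overline}
\newcommand\act{\mathfrak a}
\newcommand\ident{\mathrm{id}}
\newcommand\dom{\operatorname{dom}}
\newcommand\ran{\operatorname{ran}}
\newcommand\cl{\operatorname{cl}}
\newcommand\cyl[1]{\langle #1\rangle}

\begin{document}

\title{Open groupoids are stably determined by their bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}
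\maketitle

\begin{abstract}
We show that every open localic groupoid is Morita equivalent to an \'etale-covered groupoid $H$, its stabilization, which is unique up to isomorphism once a large enough regular cardinal $\kappa$ has been fixed. Every action of the \'etale cover $\cov H$ on a $\kappa$-presented locale descends to $H$, and $H$ can be reconstructed from its abstract group of global bisections. Hence, two $\kappa$-presented open groupoids are Morita equivalent if and only if their stabilizations are isomorphic, if and only if these have isomorphic pseudogroups, if and only if they have isomorphic groups of bisections. In particular, every Grothendieck topos is the classifying topos of an \'etale-covered groupoid, and it is determined up to equivalence by a single discrete group.
\end{abstract}

\tableofcontents

\section{Introduction}

An \'etale groupoid can be recovered from its local bisections. These form a pseudogroup, that is, a complete and infinitely distributive inverse semigroup, and by \cite{Re07} localic \'etale groupoids, pseudogroups and inverse quantal frames are three descriptions of the same objects. The actions and the sheaves of the groupoid are then modules on the inverse quantal frame \cite{GSQS}. However, many groupoids of interest are only open. Among them are Lie groupoids, locally compact groupoids with Haar systems, and the groupoids that represent Grothendieck toposes \cite{JT}.

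For open groupoids the relation with inverse semigroups fails in two ways. There may be too few bisections, as for a localic group with only one point. And when there are enough of them they forget the topology, so that $\mathbb R$ and $\mathbb R^2$ have isomorphic pseudogroups. Protin and Resende \cite{PR12}, looking for an algebraic counterpart of open groupoids, therefore turned to non-unital quantales, and they singled out the groupoids $G$ which are covered by the \'etale groupoid $\cov G$ of germs of their bisections. Quijano and Resende \cite{QR} developed a theory of actions and sheaves for such \emph{\'etale-covered} groupoids. There the first failure is excluded by hypothesis, and the second is compensated by imposing a descent condition on the actions of $\cov G$. This leaves the questions of how restrictive the hypothesis is, and of how much of $G$ is known to $\cov G$.

The aim of this paper is to show that both failures are due only to the choice of a groupoid within its Morita equivalence class. We fix an infinite regular cardinal $\kappa$ and call a locale \emph{small} if its frame can be presented with at most $\kappa$ generators and relations. Any given groupoid is small if $\kappa$ is large enough. To a small open groupoid $G$ we associate a Morita equivalent groupoid $H$, its \emph{stabilization}, whose objects are the objects $x$ of $G$ equipped with an enumeration of basic neighborhoods of the unit arrow at $x$. No condition of separation, spatiality or effectiveness is imposed on $G$.

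There are three main results. In section~\ref{sec:covers} we prove that $H$ is \'etale-covered, so \emph{every open groupoid is \'etale-covered up to Morita equivalence} (Theorem~\ref{thm:covered}). The tool is a matching theorem for open spans of locales, which also shows that Morita equivalent groupoids have isomorphic stabilizations. In section~\ref{sec:actions} we prove that \emph{the descent condition holds automatically} for every action of $\cov H$ on a small locale (Theorem~\ref{thm:descent}). So the small actions of an arbitrary open groupoid are those of a pseudogroup, and $H$ is the universal small groupoid that receives a functor from $\cov H$. In section~\ref{sec:groups} we prove that $H$ is determined even by the group $\Gamma$ of its global bisections, with no topology or action attached. Hence, \emph{the abstract group $\Gamma$ is a complete Morita invariant of $G$} (Theorems \ref{thm:reconstruction} and \ref{thm:main}), and its outer automorphisms are the Morita self-equivalences of $G$. In particular we obtain a group which is a complete invariant of a Grothendieck topos. For Lie groupoids, and more generally for quasi-Polish open groupoids, one may take $\kappa=\aleph_0$, and then $\Gamma$ consists of continuous bisections over the Baire space. The price to be paid is that stabilization destroys local compactness and smoothness, and that our proofs use classical logic and the axiom of choice.

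These results have precedents. Locales of enumerations are due to Joyal and Tierney \cite{JT}, and covers of toposes by \'etendues and by permutation models were found by Rosenthal \cite{Ros} and Freyd \cite{Freyd}. Such covers concern sheaves, which do not determine an open groupoid in general. Stable isomorphism theorems are known for ample groupoids \cite{CRS} and for the groupoids of countable first-order theories \cite{BY}, in the latter case by a back-and-forth argument akin to ours. Automatic descent is reminiscent of the theorem of Epstein and Thurston on natural bundles \cite{ET}, and its proof adapts a diagonal argument from the theory of automatic continuity \cite{RS}. Reconstruction from full groups goes back to Dye \cite{Dye}, and Matui \cite{Matui} proved it for minimal essentially principal \'etale groupoids over the Cantor set. We shall use Rubin's theorem on Boolean algebras \cite{Rubin}. What has to be added is that $\Gamma$ need not act faithfully on the objects, that there may be no points at all, and that the topology of $H$ is not that of the germs.

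\section{Preliminaries}

In this section we fix notation and collect some elementary facts about presentations of locales. General references are \cite{Stone,JT}.

\subsection{Groupoids and bisections}

\paragraph{Locales.}
The frame of a locale $Y$ is $\opens(Y)$, and its elements, the \emph{opens}, are identified with open sublocales. We write $y\setminus z$ for the meet of $y$ with the closed complement of $z$. This sublocale is nonzero if and only if $y\not\le z$. A map $f$ \emph{lands in} $y$ if $f^*(y)=1$. A \emph{partition} $y=\bigsqcup_i y_i$ is a cover of $y$ by pairwise disjoint opens. We use freely that open maps and open surjections are stable under pullback, that direct images $f_!$ of open maps satisfy the Frobenius and Beck--Chevalley conditions, and that open surjections are effective descent maps \cite{JT}. Formulas with points refer to generalized points.

\paragraph{Open groupoids.}
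A localic groupoid $G$ has domain and range maps $d,r:G_1\to G_0$ and a unit map $\varepsilon:G_0\to G_1$. The product $gh$ is defined when $r(g)=d(h)$. The groupoid is \emph{open} if $d$ is open, and \emph{\'etale} if $d$ is a local homeomorphism. A \emph{$G$-locale} is a locale $Y$ with an anchor map $p:Y\to G_0$ and a left action $\act:G_1\times_{G_0}Y\to Y$. It is a \emph{$G$-sheaf} if $p$ is a local homeomorphism. The topos of $G$-sheaves is $BG$.

\paragraph{Morita equivalence.}
Open groupoids $G$ and $G'$ are \emph{Morita equivalent} if there is a \emph{biprincipal bibundle} between them. This is a locale $P$ with commuting actions of $G$ on the left and $G'$ on the right, whose anchor maps $d:P\to G_0$ and $r:P\to G'_0$ are open surjections, such that the canonical maps
\[
G_1\times_{G_0}P\to P\times_{G'_0}P\qquad\text{and}\qquad P\times_{G'_0}G'_1\to P\times_{G_0}P
\]
are isomorphisms. Their inverses yield the division maps, written $xy^{-1}\in G_1$ and $y^{-1}z\in G'_1$, which are open surjections. Morita equivalent groupoids have equivalent categories of actions and of sheaves. If $X\to G_0$ is an open surjection, then $X\times_{G_0}G_1\times_{G_0}X$ is an open groupoid over $X$ which is Morita equivalent to $G$, and the equivalence of actions is $Y\mapsto X\times_{G_0}Y$. See \cite{JT,Moer}.

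\paragraph{Local bisections.}
A \emph{local bisection} of an open groupoid $G$ is a section $\sigma$ of $d$, defined on an open $\dom\sigma$, such that $r\sigma$ is an isomorphism onto an open $\ran\sigma$. The local bisections form a pseudogroup $S(G)$ \cite{PR12}, whose idempotents we identify with the opens of $G_0$. Its group of units $\Gamma(G)$ consists of the \emph{global} bisections.

We denote by $\cov G$ the \'etale groupoid over $G_0$ whose pseudogroup is $S(G)$ \cite{Re07}. The locale $\cov G_1$ is obtained by gluing the domains of all the local bisections, any two of them along the largest open on which they agree. So each $\sigma$ is an open of $\cov G_1$, and these opens form a base. There is a functor $J:\cov G\to G$ which is the identity on objects, and whose inverse image on arrows is
\[
j(q)=\V\{\sigma\in S(G)\st \sigma\text{ lands in }q\}.
\]
If $Y$ is a $\cov G$-locale then $\opens(Y)$ is a module on the quantale $\opens(\cov G_1)$. Each $\sigma$ acts as an isomorphism from $p^*(\ran\sigma)$ to $p^*(\dom\sigma)$, and by \cite{GSQS} we have
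\begin{equation}\label{eq:coaction}
\act^*(y)=\V\{o\times z\st o\cdot z\le y\}=\V_{\sigma\in S(G)}\sigma\times(\sigma^{-1}\cdot y).
\end{equation}

\paragraph{\'Etale-covered groupoids.}
According to \cite[Def.~3.16]{QR}, the functor $J$ makes $G$ an \emph{\'etale-covered groupoid} if the following conditions hold, where $\sigma\cdot q$ is the left translate of $q\in\opens(G_1)$:
\begin{enumerate}
\item $J:\cov G_1\to G_1$ is an epimorphism;
\item $j(\sigma\cdot q)=\sigma j(q)$ for all $\sigma$ and $q$;
\item $J\times\ident:\cov G_1\times_{G_0}G_1\to G_1\times_{G_0}G_1$ is an epimorphism.
\end{enumerate}
The second condition is automatic, because left translation by $\sigma$ is an isomorphism from $d^*(\ran\sigma)$ to $d^*(\dom\sigma)$ in both groupoids, and $J$ commutes with it.

\subsection{Small locales}

Throughout, $\kappa$ is an infinite regular cardinal. We assume that it is uncountable until section~\ref{sec:countable}, where this assumption will be removed. A \emph{letter} is an element of $\kappa$, and a \emph{word} is a finite sequence of letters. Two words are \emph{comparable} if one extends the other.

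\paragraph{Presentations.}
A locale $Z$ is \emph{small} if $\opens(Z)$ can be presented with at most $\kappa$ generators and relations, and a groupoid $G$ is \emph{small} if $G_0$ and $G_1$ are. Taking finite meets of generators we obtain what will be called a \emph{presentation} of $Z$. This consists of a base $B$ of size at most $\kappa$, closed under finite meets, and of covers
\[
b_\alpha\le\V R_\alpha\qquad(\alpha<\kappa,\ b_\alpha\in B,\ R_\alpha\subset B),
\]
such that any mapping from $B$ to a frame that preserves finite meets and these covers extends to a frame homomorphism.

\begin{lemma}\label{lem:small}
Small locales are closed under finite limits, retracts, open sublocales, closed sublocales, and images of open surjections.
\end{lemma}

\begin{proof}
Only the last case is not immediate. A frame is small if and only if it has a presentation of size at most $\kappa$ as a sup-lattice. Indeed, in one direction we close the covers under meets with elements of $B$ and apply the coverage theorem \cite{Stone,JT}. In the other we add relations that express $1$ and the binary meets of generators as joins of generators. Now if $f:Z\to Y$ is an open surjection then $\opens(Y)$ is the sup-lattice quotient of $\opens(Z)$ by the relations $b=f^*f_!(b)$, with $b\in B$.
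\end{proof}

\paragraph{Trees.}
A \emph{tree of partitions} of a locale $W$ is a family of opens $u_w$, indexed by the nodes of a rooted tree with levels $0,1,2,\ldots$, such that the root has the open $1$ and each $u_w$ is partitioned by the opens of the children of $w$.

\begin{lemma}\label{lem:tree}
Let $(u_w)$ be a tree of partitions of $W$, let $Z$ be a locale with a presentation as above, and let $(z_w)$ be opens of $Z$ such that:
\begin{enumerate}
\item for each child $w'$ of $w$ there is $b\in B$ with $z_{w'}\le b\le z_w$;
\item if $z_w\le b_\alpha$ then $u_w$ is the join of the $u_{w'}$ such that $w'$ is a descendant of $w$ and $z_{w'}$ lies below a member of $R_\alpha$.
\end{enumerate}
Then there is a map $F:W\to Z$ given by $F^*(o)=\V\{u_w\st z_w\le o\}$.
\end{lemma}

\begin{proof}
The formula preserves finite meets, because incomparable nodes have disjoint opens $u_w$ and the $z_w$ decrease along branches. By (2) it preserves the given covers. So its restriction to $B$ extends to a frame homomorphism, which by (1) is given by the same formula.
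\end{proof}

\paragraph{Generic families.}
Let $D$ be the nonzero locale whose frame is the Boolean algebra of regular open sets of the space $\kappa^{\mathbb N}$, and let $\cyl\nu$ be the set of sequences that extend the word $\nu$. By density, for all $\nu$, $\alpha$ and $n$ we have in $\opens(D)$
\begin{equation}\label{eq:dense}
\cyl\nu=\V\{\cyl{\mu\alpha}\st \mu\text{ extends }\nu,\ |\mu|\ge n\}.
\end{equation}
Given a locale $C$ with a presentation, a \emph{generic family} in $C$ is a family of nonzero opens $c_\nu\in B$, indexed by the words, such that $c_{\nu\alpha}\le c_\nu$, and such that $c_{\nu\alpha}$ lies below a member of $R_\alpha$ whenever $c_\nu\le b_\alpha$. Note that every nonzero open below $c_\nu$ is covered by admissible choices of $c_{\nu\alpha}$.

\begin{lemma}\label{lem:generic}
A generic family defines a map $h:D\to C$ with $h^*(o)=\V\{\cyl\nu\st c_\nu\le o\}$. Every open cover of $c_\emptyset$ has a member that contains some $c_\nu$.
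\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:tree} and \eqref{eq:dense}, and the second from $h^*(c_\emptyset)=1\ne0$.
\end{proof}

\section{\'Etale covers}\label{sec:covers}

Here we define the stabilization of an open groupoid and prove that it has many bisections.

\subsection{Enumeration locales}

\begin{definition}
A \emph{labelling} of a small locale $L$ is a mapping $a:\kappa\to\opens(L)$ whose values form a base containing $1$, each value being taken $\kappa$ times. A letter $\alpha$ is \emph{free} if $a(\alpha)=1$. The \emph{enumeration locale} $\pi:X\to L$ is obtained by adjoining to $\opens(L)$, for each $n\in\mathbb N$, a partition of $1$ into opens $[\xi_n=\alpha]$ with $\alpha<\kappa$, subject to the relations
\begin{equation}\label{eq:enum}
[\xi_n=\alpha]\ \le\ \pi^*a(\alpha)\ \le\ \V_{m\ge n}[\xi_m=\alpha].
\end{equation}
\end{definition}

So a point of $X$ is a point $x$ of $L$ together with a sequence that lists, infinitely often, the letters $\alpha$ such that $x\in a(\alpha)$. The locale $X$ is small. For a word $s$ we put
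\[
[s]=\bigwedge_{i<|s|}[\xi_i=s_i]\qquad\text{and}\qquad a(s)=\bigwedge_{i<|s|}a(s_i).
\]
The \emph{cylinders} $[s]$ form a base of $X$, by \eqref{eq:enum}. Those of a given length partition $X$, so any join of them is clopen, and $X$ is regular. Every cover of an open $u$ is refined by a partition of $u$ into cylinders: take the minimal words $s$ such that $[s]$ lies below $u$ and below a member of the cover.

\begin{lemma}
The map $\pi$ is an open surjection, and $\pi_![s]=a(s)$.
\end{lemma}

\begin{proof}
It suffices to show that, for opens $b,c$ of $L$, we have $[s]\wedge\pi^*b\le\pi^*c$ if and only if $a(s)\wedge b\le c$. This gives the left adjoint, the Frobenius condition, and $\pi_!1=1$. One implication is clear.

For the other suppose that $C=(a(s)\wedge b)\setminus c$ is nonzero, and choose a generic family $(c_\nu)$ in $C$, with map $h:D\to C$. Put $t_\emptyset=s$. Obtain $t_{\nu\alpha}$ from $t_\nu$ by appending $\alpha$ if $c_\nu\le a(\alpha)$, and a free letter otherwise. Define a sequence $(\xi_n)$ of locally constant functions on $D$ by requiring that on $\cyl\nu$ it begins with $t_\nu$. The first inequality of \eqref{eq:enum} holds by construction, and the second by \eqref{eq:dense}. So $h$ lifts to a map $D\to X$, which pulls back $[s]\wedge\pi^*b$ to $1$ and $\pi^*c$ to $0$.
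\end{proof}

\begin{lemma}\label{lem:split}
Let $u$ be an open of $X$, and let $\pi_!u=\V_{i\in I}a_i$ with $|I|\le\kappa$. Then there is a partition $u=\bigsqcup_i u_i$ such that $\pi_!u_i=a_i$.

Suppose moreover that for the indices $i$ in a subset of $I$ we are given letters $\alpha_i$ and distinct words $s_i$ of the same length, with $[s_i]\le u\wedge\pi^*a_i$. Then we can arrange that $[s_i\alpha_i]\le u_i$ for these indices.
\end{lemma}

\begin{proof}
Choose pairwise disjoint sets of letters $K_i$ such that $a_i=\V a(K_i)$, let $K$ be their union, and write $u=\bigsqcup_{s\in T}[s]$. Put
\[
u_i=\V\{[st\alpha]\st s\in T,\ t\text{ a word with no letter in }K,\ \alpha\in K_i\}.
\]
These opens are pairwise disjoint, and $\pi_!u_i=\V_{s\in T}a(s)\wedge a_i=a_i$. They cover $u$ by \eqref{eq:enum}, since $a(s)\le\V a(K)$ for $s\in T$.

For the second assertion let $u^-=u\setminus\V_i[s_i\alpha_i]$. This open contains $[s_i\rho]$ for each free letter $\rho\ne\alpha_i$, so $\pi_!u^-=\pi_!u$. Apply the first assertion to $u^-$, and add $[s_i\alpha_i]$ to the $i$-th piece.
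\end{proof}

\begin{lemma}\label{lem:branch}
Let $f:C\to X$ be a map with $C\ne0$. For all large $n$ there are $\kappa$ words $s$ of length $n$ such that $f^*[s]\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:enum} every free letter occurs in a word $s$ with $f^*[s]\ne0$, so there are $\kappa$ such words. As $\kappa$ is regular and uncountable, $\kappa$ of them have the same length. Each of them has an extension of any greater length with the same property.
\end{proof}

\subsection{Matchings}

Let $\pi:X\to L$ and $\pi:X'\to L'$ be enumeration locales, and let $P$ be a small locale with open maps $d:P\to L$ and $r:P\to L'$. We write
\[
P^\sharp=X\times_LP\times_{L'}X'.
\]

\begin{definition}
A \emph{box} is a triple $(u,q,v)$ of opens of $X$, $P$ and $X'$ such that $\pi_!u=d_!q$ and $\pi_!v=r_!q$. A \emph{subdivision} of it is a family of boxes $(u_i,q_i,v_i)$ such that $u=\bigsqcup_iu_i$, $v=\bigsqcup_iv_i$ and $q_i\le q$. A \emph{matching} of it is a map $u\to P^\sharp$ whose first component is the inclusion, whose second lands in $q$, and whose third is an isomorphism onto $v$.

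Given a map $f=(f_1,f_2,f_3):C\to P^\sharp$, a \emph{mark} of the box is a nonzero open $c\le f^*(u\times q\times v)$.
\end{definition}

If one component of a box is zero then all of them are, and such boxes will be dropped from subdivisions.

\begin{lemma}\label{lem:subdivide}
Let $(u,q,v)$ be a box.
\begin{enumerate}
\item Suppose that one of its components is written as a join of at most $\kappa$ opens. Then there is a subdivision in which that component of each box lies below one of these opens. If a mark $c$ is given, one of the new boxes can be given a mark below $c$. In the case $q=\V_iq_i$ this can be a box whose second component is any prescribed $q_i$ with $c\wedge f_2^*q_i\neq0$.
\item If a mark $c$ is given, there is a subdivision into $\kappa$ boxes all of which have marks below $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=\V_iq_i$. Applying Lemma~\ref{lem:split} to $u$ with the opens $d_!q_i$, and to $v$ with the opens $r_!q_i$, we get a subdivision $(u_i,q_i,v_i)$. Suppose that $c'=c\wedge f_2^*q_i\ne0$. Since $\pi f_1=df_2$ and $\pi f_3=rf_2$, there are cylinders $[s]\le u\wedge\pi^*d_!q_i$ and $[t]\le v\wedge\pi^*r_!q_i$, and letters $\alpha$ and $\beta$, such that
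\[
c'\wedge f_1^*[s\alpha]\wedge f_3^*[t\beta]\ne0.
\]
We can arrange that $[s\alpha]\le u_i$ and $[t\beta]\le v_i$, and then the displayed open is a mark of the $i$-th box.

A cover of $u$ can be refined by a partition $u=\bigsqcup_iu_i$ into cylinders. The opens $q_i=q\wedge d^*\pi_!u_i$ cover $q$ and satisfy $d_!q_i=\pi_!u_i$, so it only remains to partition $v$ as above. For the mark, choose $i$ with $c'=c\wedge f_1^*u_i\ne0$, note that $c'\le f_2^*q_i$, and proceed as above on the side of $v$. The case of a cover of $v$ is symmetric.

(2) Shrinking $c$, assume that $c\le f_1^*[s]\wedge f_3^*[t]$ with $[s]\le u$ and $[t]\le v$. By Lemma~\ref{lem:branch} there are distinct extensions $s_i$ of $s$, for $i<\kappa$, of the same length, such that $c_i=c\wedge f_1^*[s_i]\ne0$. For each $i$ there is a length $m_i$ at which $t$ has $\kappa$ extensions $t'$ with $c_i\wedge f_3^*[t']\ne0$. Passing to $\kappa$ of the indices and renumbering, we may assume that $m_i$ is constant. By recursion on $i$ choose distinct such extensions $t_i$, and then letters $\alpha_i$ and $\beta_i$ with
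\[
c\wedge f_1^*[s_i\alpha_i]\wedge f_3^*[t_i\beta_i]\ne0.
\]
Lemma~\ref{lem:split} gives partitions of $u$ and $v$ with $\pi_!u_i=\pi_!u$, $\pi_!v_i=\pi_!v$, $[s_i\alpha_i]\le u_i$ and $[t_i\beta_i]\le v_i$. The boxes $(u_i,q,v_i)$ are as required.
\end{proof}

\begin{theorem}\label{thm:matching}
Every box $(u,q,v)$ has a matching $\sigma$. If $C$ is a nonzero small locale and $f:C\to P^\sharp$ lands in $u\times q\times v$, then $\sigma$ can be chosen so that the pullback of $\sigma$ and $f$ is nonzero.
\end{theorem}

\begin{proof}
Write $Z_1=X$, $Z_2=P$ and $Z_3=X'$, and fix presentations of these locales, with covers $b^k_\alpha\le\V R^k_\alpha$. Assign to each letter of $X$ a pair $(k,\alpha)$ in such a way that every pair is assigned to some free letter, and do the same for $X'$.

We build a tree of boxes $w=(u_w,q_w,v_w)=(z^1_w,z^2_w,z^3_w)$ with root $(u,q,v)$. The children of a box $w$ of level $n$ are obtained by finitely many rounds of Lemma~\ref{lem:subdivide}(1), each applied to all the boxes produced by the previous round.
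\begin{itemize}
\item[(a)] Subdivide so that the first and third components of each box lie in cylinders of length $n+1$.
\item[(b)] For each box consider the two pairs $(k,\alpha)$ assigned to the last letters of these cylinders. If its $k$-th component lies below $b^k_\alpha$, subdivide so that the $k$-th components lie below members of $R^k_\alpha$.
\item[(c)] Subdivide so that, for each $k$, the $k$-th component of each box lies below a basic open contained in $z^k_w$.
\end{itemize}

The opens $u_w$ form a tree of partitions of $u$, and by (a) they form a base of $u$. For each $k$ the opens $z^k_w$ satisfy the hypotheses of Lemma~\ref{lem:tree}. Indeed, the first is (c). For the second, let $w$ have level $n$, let $z^k_w\le b^k_\alpha$, and let $\rho$ be a free letter of $X$ to which $(k,\alpha)$ is assigned. Then $u_w=\V_{m\ge n}u_w\wedge[\xi_m=\rho]$. The $m$-th term is a join of opens $u_{w'}$ of level $m+1$, and by (b) the corresponding $z^k_{w'}$ lie below members of $R^k_\alpha$. The same applies to the opens $v_w$. So we get maps $F_k:u\to Z_k$ and $F'_k:v\to Z_k$ with
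\[
F_k^*(o)=\V\{u_w\st z^k_w\le o\},\qquad (F'_k)^*(o)=\V\{v_w\st z^k_w\le o\}.
\]
The map $F_1$ is the inclusion. We have $u_w\le F_3^*(v_w)$, and equality holds because each level is a partition. Similarly $v_w=(F'_1)^*(u_w)$, so $F_3$ and $F'_1$ define mutually inverse isomorphisms between $u$ and $v$. For each open $o$ of $L$ we have $q_w\le d^*o$ if and only if $u_w\le\pi^*o$, because $w$ is a box. Hence $dF_2=\pi F_1$, and likewise $rF_2=\pi F_3$. So $\sigma=(F_1,F_2,F_3)$ is a matching.

Now let $f$ be given, fix a presentation of $C$, and list a base of $P$ as $(o_\alpha)_{\alpha<\kappa}$. We refine the construction so as to obtain distinct boxes $w_\nu$ of level $|\nu|$ with marks $c_\nu$ that form a generic family. We begin with the root and $c_\emptyset=1$. Before applying (a)--(c) to $w_\nu$, subdivide it into $\kappa$ marked boxes by Lemma~\ref{lem:subdivide}(2). If $c_\nu\le f_2^*(o_\alpha)$, subdivide the $\alpha$-th of them once more, using the cover of its second component $q'$ by $q'\wedge o_\alpha$ and $q'$, so that the marked piece has second component below $o_\alpha$. Follow the $\alpha$-th marked piece through (a)--(c), call the result $w_{\nu\alpha}$, and shrink its mark to an admissible $c_{\nu\alpha}$.

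Let $h:D\to C$ be the resulting map, and put $x=f_1h:D\to u$. We have $\cyl\nu\le x^*(u_{w_\nu})$. Since each level is a partition, this is an equality, and $x^*(u_w)=0$ for all the other boxes. Hence,
\[
(F_kx)^*(o)=\V\{\cyl\nu\st z^k_{w_\nu}\le o\}\le(f_kh)^*(o).
\]
For $k=3$ equality follows by letting $o$ range over the cylinders of a given length. For $k=2$, if $c_\nu\le f_2^*(o_\alpha)$ then $q_{w_{\mu\alpha}}\le o_\alpha$ for every extension $\mu$ of $\nu$, so $\cyl\nu\le(F_2x)^*(o_\alpha)$ by \eqref{eq:dense}. Again equality holds. Therefore $\sigma x=fh$, and $D$ maps to the pullback.
\end{proof}

\subsection{Stabilization}

\begin{definition}
Let $G$ be a small open groupoid, and let $\lambda$ be a labelling of $G_1$. Then $a=\varepsilon^*\circ\lambda$ is a labelling of $G_0$, with an enumeration locale $\pi:X\to G_0$. The \emph{stabilization} of $G$ is the groupoid $H$ defined by
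\[
H_0=X,\qquad H_1=G_1^\sharp=X\times_{G_0}G_1\times_{G_0}X.
\]
\end{definition}

This is a small open groupoid, and it is Morita equivalent to $G$. From now on we keep this notation, we write $S=S(H)$ and $\Gamma=\Gamma(H)$, and $J$ and $j$ refer to $\cov H\to H$. The corresponding objects for a second groupoid $G'$ carry primes. For $P=G_1$, the matchings of the box $(1,1,1)$ are precisely the elements of $\Gamma$.

\begin{lemma}\label{lem:epi}
For each $n\ge1$, the pullback of $J^n:\cov H_1^n\to H_1^n$ along any map $C\to H_1^n$ from a small locale is an epimorphism.
\end{lemma}

\begin{proof}
Let $o\not\le o'$ be opens of $C$. The locale $C_0=o\setminus o'$ is small and nonzero. By Theorem~\ref{thm:matching} there is $\gamma_1\in\Gamma$ whose pullback $C_1$ along the first component $C_0\to H_1$ is nonzero, and $C_1$ is again small. Continuing in this way we get a nonzero locale $C_n\to C_0$ on which all $n$ components factor through global bisections, and thus through $J$. So $C_n$ maps to the pullback in the statement. On $C_n$ the open $o$ becomes $1$ and $o'$ becomes $0$, so $o$ and $o'$ remain distinct in the pullback.
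\end{proof}

\begin{theorem}\label{thm:covered}
The stabilization of a small open groupoid is \'etale-covered. Hence, every open localic groupoid is Morita equivalent to an \'etale-covered groupoid.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:epi} to the identity of $H_1$ and to the first projection of $H_1\times_XH_1$. Any groupoid is small for some $\kappa$.
\end{proof}

\begin{example}
The passage to a Morita equivalent groupoid is necessary. All the local bisections of the pair groupoid of the Sierpi\'nski space are idempotent. So a functor to it from an \'etale groupoid over the same base factors through the units, and cannot be an epimorphism.
\end{example}

\subsection{Stable isomorphism}

In order to apply Theorem~\ref{thm:matching} to bibundles without enlarging $\kappa$ we need the following fact.

\begin{lemma}\label{lem:bibundle}
A biprincipal bibundle $P$ between small open groupoids $G$ and $G'$ is small.
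\end{lemma}

\begin{proof}
We use the notation for the actions and the division maps also for their direct images. For opens $x,y,z$ of $P$ we have $x(y^{-1}z)=(xy^{-1})z$, since both sides are the image of $x\times y\times z$ under the same open map. Each basic open $b'$ of $G'_1$ is a join of opens $y^{-1}z$, and hence of at most $\kappa$ of them. Let $\Sigma$ be the set of all the opens $z$ so used. Every open of $P$ is a join of opens $xb'$, hence of opens $(xy^{-1})z$ with $z\in\Sigma$, and hence of opens $bz$ with $b$ basic in $G_1$. So $P$ has a base of size at most $\kappa$.

It follows that $P$ embeds over $G_0$ into a small locale $E$, namely the product of $G_0$ with $\kappa$ Sierpi\'nski spaces. Let $(E_i)$ be the family of sublocales of $E$ that contain $P$ and are defined by at most $\kappa$ relations. They are small, their meet is $P$, and any $\kappa$ of them contain a further one.

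For a family of sublocales with the last property, in a locale with a base of size at most $\kappa$, two opens that agree on the meet of the family already agree on some member. Indeed, the values of the corresponding nuclei at a given open have a maximum, because their join is the join of at most $\kappa$ of them. The pointwise maximum is then a nucleus, and it is that of the meet.

We apply this to the families $P\times_{G_0}E_i$ and $P\times_{G_0}P\times_{G_0}E_i$. Since $G'_1$ is small, the division map $y^{-1}z$ extends to a map $\delta:P\times_{G_0}E_i\to G'_1$ for some $i$: lift the inverse images of the generators, and shrink $E_i$ until all the relations hold. Shrinking $E_i$ again we get $d\delta(y,z)=r(y)$, and then $y\,\delta(y,z)=y'\,\delta(y',z)$, because each of these equations amounts to at most $\kappa$ equalities of opens. So $(y,z)\mapsto y\,\delta(y,z)$ factors through the open surjection $P\times_{G_0}E_i\to E_i$. This yields a retraction $E_i\to P$, and thus $P$ is small.
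\end{proof}

\begin{theorem}\label{thm:stable}
Small open groupoids $G$ and $G'$ are Morita equivalent if and only if $H\cong H'$. More precisely, for each biprincipal bibundle $P$ between $G$ and $G'$, the bibundle $P^\sharp$ is induced by an isomorphism $H\to H'$. In particular, up to isomorphism $H$ does not depend on $\lambda$.
\end{theorem}

\begin{proof}
If $H\cong H'$ then $G$ and $G'$ are clearly Morita equivalent. Given $P$, Lemma~\ref{lem:bibundle} and Theorem~\ref{thm:matching} provide a matching $\sigma=(\ident,g,\varphi):X\to P^\sharp$ of the box $(1,1,1)$. Define a functor $\Phi:H\to H'$ by
\[
\Phi(x,k,y)=\bigl(\varphi(x),\ g(x)^{-1}(k\,g(y)),\ \varphi(y)\bigr).
\]
It is invertible because $\varphi$ is, and because the equation $k\,g(y)=g(x)\,k'$ determines each of $k$ and $k'$ from the other. The map $(x,h')\mapsto\sigma(x)h'$ is an isomorphism from the bibundle $X\times_{X'}H'_1$ induced by $\Phi$ to $P^\sharp$.
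\end{proof}

\section{Actions}\label{sec:actions}

An $\cov H$-locale $Y$ satisfies the \emph{descent condition} of \cite[Def.~4.2]{QR} if its action factors through
\[
J\times\ident:\cov H_1\times_XY\to H_1\times_XY.
\]
In this section we show that this is always the case if $Y$ is small.

\subsection{Continuity}

For each word $s$ define an open of $H_1$ by
\[
W_s=[s]\times\bigwedge_{i<|s|}\bigl(\lambda(s_i)\wedge\lambda(s_i)^{-1}\bigr)\times[s].
\]
Then $W_s^{-1}=W_s$ and $\varepsilon^*(W_s)=[s]$, and $W_t\le W_s$ if $t$ extends $s$. Moreover, for every open $O$ of $H_1$ we have
\begin{equation}\label{eq:nbhd}
\varepsilon^*(O)=\V\{[s]\st W_s\le O\}.
\end{equation}
Indeed, it suffices to consider $O=u\times\lambda(\alpha)\times v$. In that case $\varepsilon^*(O)=u\wedge v\wedge\pi^*a(\alpha)$ is covered by the cylinders $[s]\le u\wedge v$ such that $\alpha$ occurs in $s$.

\begin{definition}
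A local bisection of $H$ is \emph{displacing} if its domain and its range are disjoint clopens. We denote by $\Delta_s$ the set of displacing bisections that land in $W_s$. It includes the zero bisection.
\end{definition}

Any $\sigma\in S$ is the join of the restrictions $[s]\sigma[t]$ with $[s]\le\dom\sigma$ and $[t]\le\ran\sigma$, where $s$ and $t$ may be taken as long as we like. These restrictions have clopen domains and ranges.

\begin{lemma}\label{lem:two}
Every $\sigma\in S$ that lands in $W_s$ is a join of products of two elements of $\Delta_s$.
\end{lemma}

\begin{proof}
We may assume that $\dom\sigma\le[s\alpha]$ and $\ran\sigma\le[s\beta]$ are clopen. Let $\rho$ be a free letter other than $\alpha$ and $\beta$. Inserting $\rho$ after $s$ is an isomorphism $[s]\to[s\rho]$ over $G_0$, so it defines a local bisection whose component in $G_1$ consists of units. Let $\iota$ be its restriction with domain $\ran\sigma$. Then $\sigma\iota$ and $\iota^{-1}$ belong to $\Delta_s$, and their product is $\sigma$.
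\end{proof}

\begin{lemma}\label{lem:glue}
Let $A$ be a set of pairwise incomparable words, and let $\sigma_t\in\Delta_t$ for each $t\in A$. Then there is $\gamma\in\Gamma$ such that, for each $t\in A$,
\[
[t]\gamma=\sigma_t\vee\sigma_t^{-1}\vee\bigl([t]\setminus(\dom\sigma_t\vee\ran\sigma_t)\bigr).
\]
\end{lemma}

\begin{proof}
The right hand side is a bisection with domain $[t]$ that lands in $W_t$ and is its own inverse. Together these bisections define a map $\gamma_U:U\to H_1$, where $U=\bigsqcup_{t\in A}[t]$. We extend it by the unit map on the closed complement $Z$ of $U$. Since $\opens(X)\to\opens(U)\times\opens(Z)$ is an injective frame homomorphism, it suffices to find, for each open $O$ of $H_1$, an open of $X$ that restricts to $\gamma_U^*(O)$ on $U$ and to $\varepsilon^*(O)$ on $Z$. Put
\[
o=\V\{[s]\st W_s\le O\text{ and no initial segment of }s\text{ is in }A\},
\]
where $s$ counts as an initial segment of itself. By \eqref{eq:nbhd} we have $o\le\varepsilon^*(O)\le o\vee U$. If one of the cylinders $[s]$ in this join meets $[t]$, with $t\in A$, then $t$ extends $s$, so $W_t\le O$ and $[t]\le\gamma_U^*(O)$. Hence $o\wedge U\le\gamma_U^*(O)$, and $\gamma_U^*(O)\vee o$ is the required open.

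The resulting map $\gamma:X\to H_1$ satisfies $d\gamma=\ident$ and $\gamma(x)\,\gamma(r\gamma(x))=\varepsilon(x)$, because these equations hold on $U$ and on $Z$. So $r\gamma$ is an involution, and $\gamma\in\Gamma$.
\end{proof}

\begin{lemma}\label{lem:continuity}
Let $Y$ be a small $\cov H$-locale, and let $y$ be an open of $Y$. Let $y^\circ$ be the join of the opens $z\le y$ for which there is a word $t$ such that $z\le p^*[t]$ and $\sigma\cdot z\le y$ for all $\sigma\in\Delta_t$. Then $y^\circ=y$.
\end{lemma}

\begin{proof}
Call an open $z\le y$ \emph{bad} if $z\not\le y^\circ$. We shall use only the following properties, of which the third is Lemma~\ref{lem:branch} applied to $z\setminus y^\circ$.
\begin{itemize}
\item[(i)] No bad open lies below $y^\circ$.
\item[(ii)] If a join of opens is bad then one of its terms is bad.
\item[(iii)] If $z\le p^*[t]$ is bad, there are $\kappa$ pairwise incomparable extensions $s$ of $t$ such that $z\wedge p^*[s]$ is bad.
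\end{itemize}

Suppose that $y$ is bad, and fix a presentation of $Y$ with base $B$. We construct a generic family of bad opens $c_\nu$, together with words $t_\nu$ such that $c_\nu\le p^*[t_\nu]$. Let $c_\emptyset$ be any bad basic open, and let $t_\emptyset$ be empty. Given $c_\nu$ and $t_\nu$, choose among the words provided by (iii) distinct words
\[
t_{\nu\alpha}\quad(\alpha<\kappa)\qquad\text{and}\qquad s_{\nu,b}\quad(b\in B).
\]
By (ii) there is a bad admissible choice of $c_{\nu\alpha}$ below $c_\nu\wedge p^*[t_{\nu\alpha}]$.

The words $s_{\nu,b}$, for all $\nu$ and $b$, are pairwise incomparable. For $s=s_{\nu,b}$ we define $\sigma_s\in\Delta_s$ as follows. If $b\wedge p^*[s]\le y$, we choose $\sigma_s$ such that $\sigma_s\cdot c_\nu\not\le y$, which is possible by (i) because $c_\nu\wedge p^*[s]$ is bad. Otherwise we put $\sigma_s=0$. Let $\gamma$ be the global bisection given by Lemma~\ref{lem:glue}.

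The opens $\gamma^{-1}\cdot b$, with $b\in B$ and $b\le\gamma\cdot y$, cover $y$. So by Lemma~\ref{lem:generic} there are $\nu$ and $b$ such that
\[
\gamma\cdot c_\nu\le b\le\gamma\cdot y.
\]
Let $s=s_{\nu,b}$. If $b\wedge p^*[s]\le y$, then
\[
\sigma_s\cdot c_\nu\le(\gamma\cdot c_\nu)\wedge p^*[s]\le b\wedge p^*[s]\le y,
\]
contrary to the choice of $\sigma_s$. If $b\wedge p^*[s]\not\le y$, then $\sigma_s=0$, so $[s]\gamma=[s]$ and
\[
b\wedge p^*[s]\le(\gamma\cdot y)\wedge p^*[s]=y\wedge p^*[s],
\]
which is again a contradiction. Hence $y$ is not bad.
\end{proof}

\begin{corollary}\label{cor:continuity}
Every open $y$ of a small $\cov H$-locale is a join of opens $z$ for which there is a word $t$ such that $z\le p^*[t]$ and $j(W_t)\cdot z\le y$.
\end{corollary}

\begin{proof}
Applying Lemma~\ref{lem:continuity} twice, we write $y$ as a join of nonzero opens $z$ for which there are $z'$, $t_1$ and $t_2$ such that
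\[
z\le p^*[t_1]\wedge p^*[t_2],\qquad \Delta_{t_1}\cdot z\le z',\qquad\Delta_{t_2}\cdot z'\le y.
\]
The two words are comparable. If $t$ is the longer one then $j(W_t)\cdot z\le y$, by Lemma~\ref{lem:two}.
\end{proof}

\subsection{Descent}

Let us say that an action of $H$, or of $\cov H$, is \emph{locally small} if its locale is covered by small invariant opens.

\begin{theorem}\label{thm:descent}
Every locally small $\cov H$-locale satisfies the descent condition. Restriction along $J$ is an isomorphism from the category of locally small $H$-locales to the category of locally small $\cov H$-locales.
\end{theorem}

\begin{proof}
Let $Y$ be a locally small $\cov H$-locale. By Lemma~\ref{lem:epi}, applied over each small open of $Y$, the maps
\begin{equation}\label{eq:epis}
\cov H_1\times_XY\to H_1\times_XY,\qquad \cov H_1\times_X\cov H_1\times_XY\to H_1\times_XH_1\times_XY
\end{equation}
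are epimorphisms. In order to factor the action through the first of them we must show that $\act^*(y)$ is a join of opens of the form $j(O)\times z$. It suffices to do so when $y$ lies in a small invariant open, so we may assume that $Y$ is small.

By \eqref{eq:coaction} and Corollary~\ref{cor:continuity}, $\act^*(y)$ is a join of opens $\sigma\times z$ such that $z\le p^*[t]$ and $j(W_t)\cdot z\le\sigma^{-1}\cdot y$ for some $t$. Since the idempotent $[t]$ lies below $j(W_t)$, and $\sigma j(W_t)\cdot z\le y$, we have
\[
\sigma\times z=\sigma[t]\times z\le\sigma j(W_t)\times z\le\act^*(y).
\]
As $\sigma j(W_t)=j(\sigma\cdot W_t)$, the descent condition holds.

The resulting map $H_1\times_XY\to Y$ is unique. It is unital because $J$ preserves units, and it is compatible with the anchor map and associative because the maps \eqref{eq:epis} can be cancelled. For the same reason $\cov H$-invariant opens are $H$-invariant, and $\cov H$-equivariant maps are $H$-equivariant.
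\end{proof}

\begin{corollary}
For any small open groupoid $G$, pullback along $\cov H\to G$ is an equivalence between the categories of small $G$-locales and of small $\cov H$-locales.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:small}, a $G$-locale $Y$ is small if and only if $X\times_{G_0}Y$ is. Now use the Morita equivalence of $G$ and $H$.
\end{proof}

By \cite[Th.~3.21]{GSQS}, the latter category is a category of modules on the inverse quantal frame of $S$, described with no reference to the embedding $j$.

\begin{corollary}\label{cor:universal}
Every functor $F:\cov H\to K$ to a small groupoid factors uniquely through $J$. Hence, every isomorphism $\cov H\to\cov{H'}$ induces a unique isomorphism $H\to H'$ that commutes with the covers.
\end{corollary}

\begin{proof}
Let $Y$ be the small locale of pairs $(x,k)\in X\times K_1$ such that $F(x)=d(k)$, with the action $g\cdot(r(g),k)=(d(g),F(g)k)$ of $\cov H$. This descends to $H$. Define $F'(h)$ to be the second component of $h\cdot(r(h),\varepsilon F(r(h)))$. Then $F'J=F$. By Lemma~\ref{lem:epi} this equation determines $F'$ and implies that it is a functor. The second assertion follows because $H$ and $H'$ are small.
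\end{proof}

\begin{remark}
Both stabilization and smallness are needed in Theorem~\ref{thm:descent}. A discontinuous character of $\mathbb R$ gives an action of $\cov{\mathbb R}$ on the circle that does not descend. And the action of $\cov H$ on $\cov H_1$ descends only if $J$ is an isomorphism.

We also note that the cancellation of \eqref{eq:epis} is not a formal consequence of being \'etale-covered. If $Y$ is the smallest dense sublocale of $\mathbb R$, the complement of the graph of $Y\to\mathbb R$ is a proper open of $\mathbb R\times Y$ that pulls back to the whole of $\cov{\mathbb R}\times Y$.
\end{remark}

\subsection{Sheaves}

\begin{corollary}
For any small open groupoid $G$, the topos $BG$ is equivalent to the full subcategory of $B\cov H$ whose objects are the locally small sheaves.
\end{corollary}

\begin{proof}
We have $BG\simeq BH$, so by Theorem~\ref{thm:descent} it suffices to see that every $H$-sheaf $Y$ is locally small. It is covered by opens $U$ that are isomorphic to opens of $X$. The image of the open map $H_1\times_XU\to Y$ is an invariant open that contains $U$, and it is small by Lemma~\ref{lem:small}.
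\end{proof}

\begin{corollary}
Every Grothendieck topos is the classifying topos of an \'etale-covered groupoid.
\end{corollary}

\begin{proof}
It has the form $BG$ for an open groupoid $G$ \cite{JT}. Apply Theorem~\ref{thm:covered}.
\end{proof}

So the representation of classifying toposes by sheaves on inverse-embedded quantal frames \cite[Cor.~4.17]{QR} applies to all Grothendieck toposes.

\section{Groups of bisections}\label{sec:groups}

By Corollary~\ref{cor:universal} the pseudogroup $S$ determines $H$. Now we show that the group $\Gamma$ determines $S$.

\subsection{Supports}

The group $\Gamma$ acts on $\opens(X)$ by $\gamma\cdot u=\gamma u\gamma^{-1}$, and we denote the kernel of this action by $N$. We say that $\gamma$ is \emph{trivial on} $u$ if $\gamma u=u$. For a clopen $w$ we write $\Gamma_w$ for the subgroup of elements that are trivial on $\neg w$. We have $\gamma\Gamma_w\gamma^{-1}=\Gamma_{\gamma\cdot w}$, and the subgroups of disjoint clopens commute.

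The \emph{saturation} of an open $u$ of $X$ is $\sat u=d_!r^*\pi_!u$, the least $G$-invariant open of $G_0$ above $\pi_!u$. Saturation preserves joins, and $\sat{\gamma\cdot u}=\sat u$. By Lemma~\ref{lem:split}, any open can be partitioned into any nonzero number, at most $\kappa$, of pieces with the same saturation. If there are two pieces we call them \emph{halves}.

\begin{lemma}\label{lem:compare}
If $\sat u=\sat v$ there is $\sigma\in S$ with domain $u$ and range $v$.
\end{lemma}

\begin{proof}
Let $q=d^*\pi_!u\wedge r^*\pi_!v$. Then $d_!q=\pi_!u\wedge\sat v=\pi_!u$, and similarly $r_!q=\pi_!v$. So $(u,q,v)$ is a box, and Theorem~\ref{thm:matching} applies.
\end{proof}

In particular, two disjoint clopens $u$ and $v$ with the same saturation are exchanged by an involution in $\Gamma_{u\vee v}$.

\begin{lemma}\label{lem:fragment}
Every $\gamma\in\Gamma_w$ is a product of two elements of $\Gamma_w$, each of which is trivial on some clopen below $w$ whose saturation is $\sat w$.
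\end{lemma}

\begin{proof}
Take halves $w=w_1\sqcup w_2$ and $(\gamma\cdot w_1)\wedge w_2=x_1\sqcup x_2$. Put
\[
u=w_1\setminus\gamma^{-1}\cdot x_2,\qquad v=w_2\setminus x_1.
\]
Since $u$ contains $\gamma^{-1}\cdot x_1$ and $v$ contains $x_2$, both have saturation $\sat w$. Moreover $v$ is disjoint from $u$ and from $\gamma\cdot u$. Take halves $v=v_1\sqcup v_2$. The clopens $w\setminus(u\vee v_1)$ and $w\setminus(\gamma\cdot u\vee v_1)$ both contain $v_2$. So, by Lemma~\ref{lem:compare}, the bisection $\gamma u\vee v_1$ extends to an element $\delta\in\Gamma_w$. Then $\delta$ is trivial on $v_1$, and $\delta^{-1}\gamma$ is trivial on $u$.
\end{proof}

The next proof uses the commutator method of Anderson \cite{And}, with $[\gamma,\delta]=\gamma\delta\gamma^{-1}\delta^{-1}$.

\begin{lemma}\label{lem:commutator}
Let $v\le w$ be clopens with $\sat v=\sat w$, and let $A\subset\Gamma$ be a subgroup normalized by $\Gamma_w$. If $v\wedge\gamma\cdot v=0$ for some $\gamma\in A$, then $\Gamma_w\subset A$.
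\end{lemma}

\begin{proof}
For $\delta,\zeta\in\Gamma_v$ the element $\gamma\delta^{-1}\gamma^{-1}$ commutes with $\Gamma_v$, so $[\delta,\zeta]=[[\delta,\gamma],\zeta]\in A$. Partition $v$ into pieces $v_n$, with $n\in\mathbb Z$, of saturation $\sat w$, and choose $\zeta\in\Gamma_v$ such that $\zeta\cdot v_n=v_{n+1}$. Given $\eta\in\Gamma_{v_0}$, let $\delta$ agree with $\zeta^n\eta\zeta^{-n}$ on $v_n$ for each $n\ge0$, and be trivial elsewhere. Then $\eta=[\delta,\zeta]$, so $\Gamma_{v_0}\subset A$.

Now let $\eta\in\Gamma_w$ be trivial on a clopen $x\le w$ with $\sat x=\sat w$. Replacing $x$ by a half, we may assume that $w\setminus x$ also has saturation $\sat w$. By Lemma~\ref{lem:compare} some element of $\Gamma_w$ carries $w\setminus x$ to $v_0$, and it conjugates $\eta$ into $\Gamma_{v_0}$. So $\eta\in A$, and Lemma~\ref{lem:fragment} completes the proof.
\end{proof}

We can now describe $N$ in purely algebraic terms. Call a normal subgroup $M$ of $\Gamma$ \emph{inner} if it is not central and any two of its elements that are conjugate in $\Gamma$ are conjugate in $M$.

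\begin{lemma}\label{lem:kernel}
A normal subgroup $A$ of $\Gamma$ is contained in $N$ if and only if it contains no inner normal subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in A\setminus N$. There are distinct words $s$ and $t$ of the same length such that $v=[s]\wedge\gamma^{-1}\cdot[t]$ is nonzero, and then $v\wedge\gamma\cdot v=0$. The directed union
\[
M=\bigcup\{\Gamma_w\st w\text{ clopen},\ \sat w\le\sat v\}
\]
is a normal subgroup. It lies in $A$, by Lemma~\ref{lem:commutator} applied to $v\le v\vee w$. It is not abelian, because it can permute arbitrarily three pieces of $v$.

Let $\eta\in\Gamma_w$ with $\sat w\le\sat v$, and let $\delta\in\Gamma$. By Lemma~\ref{lem:split} there is a clopen $u\le\neg w$ with $\pi_!u=\pi_!(\neg w)\wedge\sat v$, and thus $\sat u=\sat{\neg w}\wedge\sat v$. Put
\[
x=w\vee u\vee\delta\cdot w\vee\delta\cdot u.
\]
Then $\sat x\le\sat v$, and both $x\setminus w$ and $x\setminus\delta\cdot w$ have saturation $\sat u$. So $\delta w$ extends to an element $\mu\in\Gamma_x\subset M$. As $\mu^{-1}\delta$ is trivial on $w$, we have $\delta\eta\delta^{-1}=\mu\eta\mu^{-1}$. Hence $M$ is inner.

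Conversely, suppose that $M\subset N$ is inner. Let $w$ and $\neg w$ be halves of $X$, exchanged by $\delta$. Note that $N$ normalizes $\Gamma_w$. If $\mu\in M\cap\Gamma_w$, then $\delta\mu\delta^{-1}$ lies in $\Gamma_{\neg w}$. It also lies in $\Gamma_w$, being conjugate to $\mu$ in $M$, so $\mu=1$. Therefore $[M,\Gamma_w]\subset M\cap\Gamma_w$ is trivial. The centralizer of $M$ is thus a normal subgroup with an element that exchanges two halves of $w$. By Lemma~\ref{lem:commutator} it is all of $\Gamma$, so $M$ is central, a contradiction.
\end{proof}

\subsection{Reconstruction}

We shall use Rubin's theorem \cite{Rubin} in the following form (see also \cite[\S384]{Fremlin}).

\begin{theorem}\label{thm:rubin}
For $i=1,2$ let $K_i$ be a group of automorphisms of a complete Boolean algebra $\mathbb B_i$. Suppose that for each nonzero $b\in\mathbb B_i$ some element of order two of $K_i$ fixes every element below $\neg b$. Then every isomorphism $K_1\to K_2$ is conjugation by an isomorphism $\mathbb B_1\to\mathbb B_2$.
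\end{theorem}

Let $\theta:\Gamma\to\Gamma'$ be an isomorphism of groups. By Lemma~\ref{lem:kernel} we have $\theta(N)=N'$. The group $\Gamma/N$ acts faithfully on the complete Boolean algebra of regular opens of $X$, which contains the clopens. The hypothesis of Theorem~\ref{thm:rubin} holds, as we see by exchanging two halves of a cylinder. So there is an isomorphism $u\mapsto u'$ from the regular opens of $X$ to those of $X'$ such that
\[
(\gamma\cdot u)'=\theta(\gamma)\cdot u'.
\]

\begin{lemma}\label{lem:clopen}
A regular open $u$ is clopen if and only if $u'$ is.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove one implication. A regular open $o$ of $X'$ is clopen if and only if its boundary $\partial o=\cl(o)\wedge\cl(\neg o)$ is zero. If $\gamma$ is trivial on a clopen $v$, then $\theta(\gamma)$ fixes every regular open below $v'$. So it acts as the identity on the sublocale $v'$, and thus on $\cl(v')$, because $X'$ is regular.

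Call a clopen $u$ of $X$ \emph{good} if $\sat u=\sat{\neg u}=1$. Let $X=u\sqcup v\sqcup w$, with three pieces of saturation $1$. An element that exchanges $u$ with $w$ and is trivial on $v$ shows that
\[
\cl(u')\wedge\cl(v')=\cl(w')\wedge\cl(v').
\]
By symmetry the three pairwise meets of the closures coincide. Since $\cl(\neg u')=\cl(v')\vee\cl(w')$, their common value is $\partial u'$, and so $\partial u'=\partial v'$.

If $u_1\le u_2$ are good, we may apply this with $v$ a half of $\neg u_2$, and we get $\partial u_1'=\partial v'=\partial u_2'$. If $u_1$ and $u_2$ are any good clopens, let $x$ be a half of $u_2\setminus u_1$. All the terms of
\[
u_1\ \le\ u_1\vee x\ \ge\ (u_1\wedge u_2)\vee x\ \le\ u_2
\]
are good. Hence $Z=\partial u'$ does not depend on the good clopen $u$.

By Lemma~\ref{lem:fragment}, passing to halves, $\Gamma$ is generated by elements that are trivial on a good clopen. Therefore all of $\Gamma'$ acts as the identity on $Z$. But some element of $\Gamma'$ exchanges two halves of $X'$, so $Z=0$. Thus $u'$ is clopen for every good $u$.

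Finally, the good clopens generate the Boolean algebra of clopens. Indeed, for a partition $X=u\sqcup v\sqcup w$ as above, a clopen $x\le u$ is the difference of the good clopens $x\vee v$ and $v$, and likewise below $v$ and $w$.
\end{proof}

\begin{lemma}\label{lem:frame}
The mapping $u\mapsto u'$ on clopens extends to an isomorphism $\opens(X)\to\opens(X')$.
\end{lemma}

\begin{proof}
The clopens form a base, and every cover of a clopen is refined by a partition into clopens. So it suffices to recognize the partitions of $X$ within the Boolean algebra of clopens. We claim that pairwise disjoint clopens $u_i$ cover $X$ if and only if, in that algebra, their supremum is $1$ and every family $v_i\le u_i$ has a supremum.

The conditions are necessary, since $\V_iv_i$ has the complement $\V_i(u_i\setminus v_i)$. For the converse, partition each $u_i$ into nonzero cylinders $[t]$, with $t\in T_i$. Fix a free letter $\rho$, and let $v$ be the supremum of the clopens $v_i=\V_{t\in T_i}[t\rho]$. Then $v\wedge u_i=v_i$. The locale $X$ is covered by nonzero cylinders $[s]$ that lie below $v$ or below $\neg v$. Each of them meets some $[t]$ with $t\in T_i$. It cannot contain $[t]$, because $[t]$ meets both $v$ and $\neg v$. So $[s]\le[t]\le u_i$, and the $u_i$ cover $X$.
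\end{proof}

\begin{lemma}\label{lem:rigid}
For every clopen $u$ we have $\theta(\Gamma_u)=\Gamma'_{u'}$.
\end{lemma}

\begin{proof}
The subgroup $\Gamma_uN$ consists of the elements that fix every clopen below $\neg u$, so $\theta$ maps it onto $\Gamma'_{u'}N'$. It now suffices to note that $\Gamma_u$ is the least normal subgroup $A$ of $\Gamma_uN$ such that $AN=\Gamma_uN$. Indeed, such an $A$ has an element that exchanges two halves of $u$, so it contains $\Gamma_u$ by Lemma~\ref{lem:commutator}.
\end{proof}

\begin{theorem}\label{thm:reconstruction}
Let $H$ and $H'$ be stabilizations of small open groupoids. Every isomorphism of groups $\theta:\Gamma(H)\to\Gamma(H')$ is induced by a unique isomorphism of localic groupoids $H\to H'$.
\end{theorem}

\begin{proof}
Every local bisection is a join of restrictions whose domain and range are clopens contained in cylinders of length one. The complements of such clopens have saturation $1$, so by Lemma~\ref{lem:compare} these restrictions extend to global bisections. Hence $\cov H_1$ is covered by the opens $\gamma\in\Gamma$. Each of them is a copy of $X$ by means of $r$, and the copies $\gamma$ and $\delta$ are glued along
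\[
\V\{u\text{ clopen}\st\delta^{-1}\gamma\in\Gamma_{\neg u}\}.
\]
The structure maps of $\cov H$ are determined by the multiplication of $\Gamma$ and its action on $X$. By Lemmas \ref{lem:frame} and \ref{lem:rigid} all these data are preserved by $\theta$ and $u\mapsto u'$. So there is an isomorphism $\cov H\to\cov{H'}$ that carries each $\gamma$ to $\theta(\gamma)$. By Corollary~\ref{cor:universal} it yields an isomorphism $H\to H'$, which induces $\theta$.

Any isomorphism that induces $\theta$ is determined on objects, because a clopen $u$ is determined by $\Gamma_u$. It is then determined on arrows, because the global bisections are jointly epimorphic.
\end{proof}

\subsection{Morita equivalence and toposes}

\begin{theorem}\label{thm:main}
Let $G$ and $G'$ be small open groupoids, with stabilizations $H$ and $H'$. The following conditions are equivalent:
\begin{enumerate}
\item $G$ and $G'$ are Morita equivalent;
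\item the groupoids $H$ and $H'$ are isomorphic;
\item the \'etale groupoids $\cov H$ and $\cov{H'}$ are isomorphic;
\item the semigroups $S(H)$ and $S(H')$ are isomorphic;
\item the groups $\Gamma(H)$ and $\Gamma(H')$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is Theorem~\ref{thm:stable}. Each of (2), (3) and (4) implies the next condition, and (5) implies (2) by Theorem~\ref{thm:reconstruction}.
\end{proof}

\begin{corollary}
The group of outer automorphisms of $\Gamma(H)$ is isomorphic to the group $\operatorname{Pic}(G)$ of isomorphism classes of biprincipal bibundles from $G$ to itself.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:reconstruction} we have $\operatorname{Aut}(\Gamma(H))\cong\operatorname{Aut}(H)$, and by Theorem~\ref{thm:stable} the latter group maps onto $\operatorname{Pic}(H)\cong\operatorname{Pic}(G)$. The kernel consists of the automorphisms that are naturally isomorphic to the identity. Such a natural isomorphism is a global bisection, and the automorphism is conjugation by it.
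\end{proof}

Let $\mathcal E$ be a Grothendieck topos. By \cite{JT} there is an open surjection onto $\mathcal E$ from the topos of sheaves on a locale $G_0$, and its kernel pair is an open groupoid $G$ with $\mathcal E\simeq BG$. Any two such groupoids are Morita equivalent, by means of the pullback of the two surjections \cite{Moer}. So, as soon as $\kappa$ is large enough for one of them to be small, the group $\Gamma_\kappa(\mathcal E)=\Gamma(H)$ is well defined up to isomorphism, and Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Let $\mathcal E$ and $\mathcal F$ be Grothendieck toposes, and let $\kappa$ be large enough for both. Then $\mathcal E\simeq\mathcal F$ if and only if $\Gamma_\kappa(\mathcal E)\cong\Gamma_\kappa(\mathcal F)$.
\end{corollary}

\subsection{The countable case}\label{sec:countable}

If $\kappa$ is uncountable then $X$ has no points. We conclude by showing that for countably presented groupoids one can stay within topological spaces. Countably presented locales are spatial, and they correspond to the quasi-Polish spaces \cite{Heck}, which include the Polish spaces and the second countable locally compact sober spaces.

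\begin{theorem}
All the theorems and corollaries of sections \ref{sec:covers}--\ref{sec:groups} hold for $\kappa=\aleph_0$. In that case every arrow of $H$ lies on a continuous global bisection.
\end{theorem}

\begin{proof}
Uncountability was used only for Lemmas \ref{lem:branch} and \ref{lem:subdivide}(2). These in turn were used only in the second part of Theorem~\ref{thm:matching} and in Lemma~\ref{lem:continuity}.

In Theorem~\ref{thm:matching} the locale $C$ now has a point, so we may assume that $f$ is a point $(x,g,x')$ of $u\times q\times v$. List a base of $P$ as $(o_n)$. Using only Lemma~\ref{lem:subdivide}(1), we keep at each level $n$ one box $w_n$ that contains $f$, and we arrange that $q_{w_{n+1}}\le o_n$ whenever $g\in o_n$. The components of these boxes then form neighborhood bases of $x$, $g$ and $x'$, so $\sigma(x)=f$. This also proves the last assertion of the statement.

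In Lemma~\ref{lem:continuity}, let us instead call an open $z\le y$ bad if the set $p(z\setminus y^\circ)$ is uncountable. Property (i) is clear, and (ii) holds because every cover has a countable subcover. If $z\wedge p^*[t]$ is bad then $t$ has two incomparable extensions with the same property, since otherwise $p(z\setminus y^\circ)\cap[t]$ would be countable. This gives (iii). So the same proof shows that $p(y\setminus y^\circ)$ is countable for every $y$.

Let $T$ be the union of all the sets $y\setminus y^\circ$. Since $y\mapsto y^\circ$ is monotone, the basic opens suffice in this union, and thus $p(T)$ is countable. By \eqref{eq:nbhd}, a point $\eta\in y$ belongs to $y^\circ$ if and only if there are neighborhoods $z$ of $\eta$ and $O$ of $\varepsilon(p(\eta))$ such that $\sigma\cdot z\le y$ for all the displacing $\sigma$ that land in $O$. This description is preserved by conjugation, so $T$ and $p(T)$ are invariant under $\Gamma$. By the previous part of the proof, the $\Gamma$-orbit of a point $x\in X$ contains the fiber of $\pi$ through $x$. That fiber is uncountable, because free letters can be inserted at will. Hence $T$ is empty, and $y^\circ=y$.
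\end{proof}

\begin{example}
Let $\kappa=\aleph_0$ and $G\neq0$. Then $X$ is a zero-dimensional Polish space in which no nonempty open set is compact, so it is the Baire space $\mathbb N^{\mathbb N}$. The invariant $\Gamma(H)$ is the group of pairs $(\varphi,g)$, where $\varphi$ is a homeomorphism of $\mathbb N^{\mathbb N}$ and $g:\mathbb N^{\mathbb N}\to G_1$ is a continuous map such that $g(x)$ is an arrow from $\pi(x)$ to $\pi(\varphi(x))$. This abstract group determines $G$ up to topological Morita equivalence, including its space of orbits and the topologies of its isotropy groups.
\end{example}

\end{document}
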